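\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Var}{Var}
\def\R{\mathbb{R}}
\def\s{\mathbb{S}}
\def\K{\mathcal{K}}
\def\V{\mathrm{V}}
\def\W{\mathrm{W}}
\def\eps{\varepsilon}
\newcommand{\dlat}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Blaschke's problem on querma\ss integrals]{Blaschke's problem on querma\ss integrals and the missing boundary of the Blaschke diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blaschke's problem asks for a system of inequalities characterizing the querma\ss integrals of a convex body in $\R^n$. We show that for $n\geq4$ no finite system of polynomial, or even real analytic, inequalities does so, and that for $n\geq5$ the attainable values do not form a semialgebraic set. For $n=3$, the case raised by Blaschke in 1916, we prove the sharp inequality $48\pi^2V\geq24\pi SM-5M^3$ between volume, surface area and integral of mean curvature. We also determine the missing boundary of the Blaschke diagram to first order at the disc and to second order at the ball. The second order coefficient is given by a packing problem for discs in the plane.
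\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\K^n$ be the family of {\em convex bodies} (non-empty compact convex sets) in $\R^n$, and let $B^n$ be the unit ball, with boundary $\s^{n-1}$ and volume $\kappa_n$. We write $h_K$ for the support function of $K\in\K^n$ and $\V(K_1,\dots,K_n)$ for the mixed volume, where $K[j]$ stands for $j$ copies of $K$. Our reference for standard facts is \cite{Sch}. The {\em querma\ss integrals} $\W_i(K)=\V(K[n-i],B^n[i])$ are the coefficients in the Steiner formula
\[
\mathrm{vol}(K+\lambda B^n)=\sum_{i=0}^n\binom ni\W_i(K)\lambda^i .
\]
We normalize them as $v_j=\W_{n-j}/\kappa_n$, so that $v_j(rB^n)=r^j$, and put
\[
\mathcal W_n=\bigl\{\bigl(v_1(K),\dots,v_n(K)\bigr):K\in\K^n\bigr\}\subset\R^n .
\]

A family of inequalities between geometric quantities is a {\em full set} if each of its solutions is geometrically realized. If $B^n$ may be replaced by an arbitrary second body, Shephard \cite{She} showed that the Aleksandrov-Fenchel inequalities are a full set (see also \cite{HHS}). Alonso-Guti\'errez, Henk and Hern\'andez Cifre \cite{AHH} characterized the dual querma\ss integrals of two star bodies by means of the moment problem. Both solutions use the freedom to choose the second body. For several bodies, and for the question whether such sets of values are semialgebraic, see \cite{ABS,AS}.

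Here we study the oldest problem of this kind, in which the second body is the ball: to find a full set of inequalities for $\mathcal W_n$. For $n=2$ the isoperimetric inequality and non-negativity suffice. Blaschke \cite{Bl} posed the problem for $n=3$. Our first result answers it negatively in all higher dimensions.

\begin{theorem}\label{t:nofull}
\begin{enumerate}
\item[(a)] For $n\geq4$ there are no polynomials, and no real analytic functions, $F_1,\dots,F_m:\R^n\to\R$ such that $\mathcal W_n=\{F_1\geq0,\dots,F_m\geq0\}$.
\item[(b)] For $n\geq5$ the set $\mathcal W_n$ is not semialgebraic.
\end{enumerate}
\end{theorem}

Now let $n=3$, and let $V$, $S$ and $M=4\pi v_1$ be the volume, the surface area and the integral of mean curvature. The {\em Blaschke diagram} is the set of all pairs
\[
x=\frac{4\pi S}{M^2}=\frac{v_2}{v_1^2},\qquad y=\frac{48\pi^2V}{M^3}=\frac{v_3}{v_1^3}
\]
arising from bodies other than points. It is compact. Its upper boundary is the parabola $y=x^2$, $0\leq x\leq1$, given by Minkowski's inequality, and planar bodies fill the segment $y=0$, $0\leq x\leq8/\pi^2$. What is unknown is the {\em missing boundary}
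\[
f(x)=\min\bigl\{y(K):x(K)=x\bigr\},\qquad 8/\pi^2\leq x\leq1,
\]
which joins the disc $(8/\pi^2,0)$ to the ball $(1,1)$. Hadwiger \cite{Ha1} proved that symmetric spherical zones are extremal among bodies of revolution, and Bieri \cite{Bi} observed that they are not extremal in general. Groemer \cite{Gr} gave a positive lower bound for $f(x)$ when $x>8/\pi^2$. Further estimates and the history can be found in \cite{Ha2,SY}. To our knowledge, no lower bound with the correct slope at either endpoint was known.

\begin{theorem}\label{t:ineq}
Every $K\in\K^3$ satisfies
\[
48\pi^2V\geq24\pi SM-5M^3,
\]
with equality only for balls and points. In other words, $y\geq6x-5$.
\end{theorem}

This line is tangent to the missing boundary. To describe the next term we need the constant
\begin{equation}\label{e:delta}
\delta=\sup\frac{\pi\bigl(\sum_ir_i^4\bigr)^2}{\sum_ir_i^6},
\end{equation}
where the supremum is over all finite packings of discs, with arbitrary radii $r_i$, in the unit square.

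\begin{theorem}\label{t:ends}
The missing boundary has the following expansions.
\begin{enumerate}
\item[(a)] As $x\uparrow1$,
\[
f(x)=6x-5+\Bigl(\frac{36}{5\delta}-3+o(1)\Bigr)(1-x)^2,
\]
and $4.84<36/(5\delta)-3<4.93$.
\item[(b)] As $x\downarrow8/\pi^2$,
\[
f(x)=\Bigl(\frac6{\pi-2}+o(1)\Bigr)\Bigl(x-\frac8{\pi^2}\Bigr).
\]
\end{enumerate}
\end{theorem}

Thus any complete solution of Blaschke's problem in $\R^3$ contains the value of the packing problem \eqref{e:delta}. We do not determine $f$ itself. It also remains open whether $\mathcal W_3$ has a finite full set of polynomial inequalities, and whether $\mathcal W_4$ is semialgebraic.

Theorem \ref{t:ineq} is proved in Section \ref{s:ineq} and Theorem \ref{t:ends}(a) in Section \ref{s:packing}. Section \ref{s:thin}, which is independent of these two, deals with bodies close to a lower-dimensional ball and contains the proofs of Theorems \ref{t:ends}(b) and \ref{t:nofull}.

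\section{A new inequality for three-dimensional bodies}\label{s:ineq}

In this section and the next one $n=3$, and we write
\[
Q=1-x,\qquad \Theta=y-6x+5 .
\]
The mean value over $\s^2$ is denoted by $\av{\cdot}$, and $\nabla,\nabla^2,\Delta$ are the spherical operators. For a symmetric $2$-tensor $A$ we put $A[X]=A(X,X)$.

Let $K$ be of class $C^\infty_+$, with $h=h_K$ and $v_1=\av h=1$. We set
\[
u=h-1,\quad \rho=|\nabla h|,\quad q=h^2+\rho^2,\quad A=\nabla^2h+hI,\quad \beta=\av{A[\nabla h]}.
\]
The boundary point with normal $\nu$ is $\xi=h\nu+\nabla h$, so $q=|\xi|^2$, and $\nabla q=2A\nabla h$. The tensor $A$ is positive definite, $\av{\tr A}=2$, and the cofactor tensor $A^*=(\tr A)I-A$ is divergence free. Moreover, $v_2=\av{h^2-\rho^2/2}$ and $v_3=\av{h\det A}$. We begin with some identities.

\begin{lemma}\label{l:identities}
For every integer $j\geq1$,
\begin{align}
\av{\rho^{2j}\tr A}&=(2j+2)\av{h\rho^{2j}}-2j\av{\rho^{2j-2}A[\nabla h]},\label{e:id1}\\
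(2j+2)\av{\rho^{2j}\det A}&=(2j+1)\av{h\rho^{2j}\tr A}-2j\av{h\rho^{2j-2}A[\nabla h]}.\label{e:id2}
\end{align}
Furthermore, $Q=\av{\rho^2/2-u^2}$ and
\begin{equation}\label{e:Theta}
\Theta=\tfrac32\beta-3\av{uq}+3\av{u^2}+4\av{u^3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\rho^2=2(A-hI)\nabla h$, the first two identities follow by integrating the divergences of $\rho^{2j}\nabla h$ and $\rho^{2j}A^*\nabla h$. The formula for $Q$ is immediate. Using $2\det A=\tr(A^*A)$, integration by parts and \eqref{e:id1} with $j=1$, we get
\[
2v_3=\av{h^2\tr A}-\av{A^*[\nabla h]}=2\av{h^3}-6\av{h\rho^2}+3\beta .
\]
As $\av u=0$, this gives $\Theta=\frac32\beta-3\av{u^2}+\av{u^3}-3\av{u\rho^2}$. Now substitute $\av{uq}=\av{2u^2+u^3+u\rho^2}$.
\end{proof}

The next proposition is a quantitative form of Theorem \ref{t:ineq}. The term $\av{uq}$ will be absorbed by completing a square with respect to $A$.

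\begin{proposition}\label{p:stability}
Let $K$ be as above, with Steiner point at the origin and $Q\leq1/6$. Then $\av{u^2}\leq50\,\Theta$ and $\beta\leq500\,\Theta$.
\end{proposition}

\begin{proof}
We may assume $u\neq0$. Its expansion in spherical harmonics is $u=\sum_{k\geq2}u_k$. Let $\lambda_k=k(k+1)$ and $\phi=\sum_ku_k/\lambda_k$, so that $\Delta\phi=-u$, and let $Z=\nabla^2\phi+\frac u2I$ be the trace-free part of $\nabla^2\phi$. Bochner's formula reads
\begin{equation}\label{e:Bochner}
\tfrac12\Delta|\nabla\phi|^2=|Z|^2+\tfrac12u^2-\nabla u\cdot\nabla\phi+|\nabla\phi|^2 .
\end{equation}
Put $U=\av{u^2}$, $P=\av{|\nabla\phi|^2}$ and $z=\av{|Z|^2}$. By \eqref{e:Bochner}, $z=U/2-P=\sum_kz_k$ with $z_k=\frac{\lambda_k-2}{2\lambda_k}\av{u_k^2}$. Also $Q=\sum_k\lambda_kz_k$. Since $\lambda_k\geq6$,
\begin{equation}\label{e:spectral}
U\leq3z,\quad P\leq\frac z2,\quad z\leq\frac Q6\leq\frac1{36},\quad \av{|\nabla(u-2\phi)|^2}=2Q-4z .
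\end{equation}

We have $\av{uq}=\av{\nabla q\cdot\nabla\phi}=2\av{A(\nabla h,\nabla\phi)}$. Therefore \eqref{e:Theta} becomes
\begin{equation}\label{e:square}
\Theta=\tfrac32\av{A[\nabla h-2\nabla\phi]}+6(z-T),
\end{equation}
where
\[
T=\av{A[\nabla\phi]}-P-\tfrac23\av{u^3}=\av{\nabla^2u[\nabla\phi]}+\av{u|\nabla\phi|^2}-\tfrac23\av{u^3}.
\]
We claim that $T\leq0.99z$. Integration by parts gives $\av{u\nabla u\cdot\nabla\phi}=\frac12\av{u^3}$, $\av{u|\nabla\phi|^2}=\av{Z[\nabla\phi]}$ and
\[
\av{\nabla^2u[\nabla\phi]}=\tfrac12\av{u^3}-\av{\nabla^2\phi(\nabla u,\nabla\phi)}.
\]
The last mean equals $\av{Z(\nabla u,\nabla\phi)}-\frac14\av{u^3}$. It also equals $-\frac12\av{u\Delta|\nabla\phi|^2}$, which is $-\av{u|Z|^2+u|\nabla\phi|^2}$ by \eqref{e:Bochner}. So we obtain two expressions:
\begin{align}
T&=\tfrac1{12}\av{u^3}-\av{Z(\nabla u,\nabla\phi)}+\av{Z[\nabla\phi]},\label{e:T1}\\
T&=-\tfrac16\av{u^3}+\av{u|Z|^2}+2\av{Z[\nabla\phi]}.\label{e:T2}
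\end{align}

Next we bound $m=\max|\nabla\phi|$ and $s=\max u$. If $(Y_{kl})_l$ is an orthonormal basis of the harmonics of degree $k$ with respect to $\av\cdot$, rotation invariance gives $\sum_l(\partial_eY_{kl})^2=(2k+1)\lambda_k/2$ for each unit tangent vector $e$. By the Cauchy-Schwarz inequality,
\[
m^2\leq Q\sum_{k\geq2}\frac{2k+1}{\lambda_k(\lambda_k-2)}=Q\sum_{k\geq2}\Bigl(\frac1{k^2-1}-\frac1{(k+1)^2-1}\Bigr)=\frac Q3 ,
\]
so $m<0.236$. The body $K$ contains the origin, whence $u\geq-1$. It also contains a point of norm $1+s$, whence
\begin{equation}\label{e:spike}
\av{u_+^2}\geq\frac12\int_{1/(1+s)}^1\bigl((1+s)t-1\bigr)^2\dlat t=\frac{s^3}{6(1+s)} .
\end{equation}
Below we use that the operator norm of $Z$ is $|Z|/\sqrt2$.

Suppose first that $z\leq1/144$. We have $-\av{u^3}\leq U-\av{u_+^2}$. Hence \eqref{e:T2}, \eqref{e:spectral} and \eqref{e:spike} give
\[
\frac Tz\leq\frac12+m+s-\frac{4s^3}{1+s}\leq\frac34+m<0.99 .
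\]
The middle inequality holds because
\[
16s^3-4s^2-3s+1=s\bigl(4s-\tfrac32\bigr)^2+\bigl(8s^2-\tfrac{21}4s+1\bigr)>0 .
\]

Suppose now that $z\geq1/144$. Combining \eqref{e:T1} and \eqref{e:T2} with weights $2/3$ and $1/3$, we get
\[
T=\tfrac13\av{u|Z|^2}-\tfrac23\av{Z\bigl(\nabla(u-2\phi),\nabla\phi\bigr)}\leq z\Bigl(\frac s3+\frac{2m}3\sqrt{\frac1{6z}-2}\,\Bigr).
\]
By \eqref{e:spike}, $s^3/(1+s)\leq18z$. If $z\leq1/100$, then $s\leq0.7$ and the bracket is at most $0.234+0.739$. If $z\geq1/100$, then $s\leq1$ and the bracket is at most $0.334+0.603$. This proves the claim.

By \eqref{e:square} we now have $\Theta\geq\frac32\av{A[\nabla h-2\nabla\phi]}+U/50$. Since $s\leq1$ in all cases, $\av{A[\nabla\phi]}\leq P+z+\frac23U=\frac76U$. Thus $\beta\leq2\av{A[\nabla h-2\nabla\phi]}+10U\leq500\,\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ineq}]
We may assume that $v_1(K)=1$ and that the Steiner point is the origin. If $Q<1/6$, Proposition \ref{p:stability} and approximation give $\Theta\geq\av{(h_K-1)^2}/50$, which is positive unless $K=B^3$. If $Q\geq1/6$, then $\Theta=y+6Q-1\geq0$. Here equality would require a planar body with $x=5/6>8/\pi^2$, which does not exist.
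\end{proof}

\section{The missing boundary and disc packings}\label{s:packing}

\subsection{The packing constant}

By scaling, and by optimizing in $a$, the number $\delta$ is the least constant such that
\begin{equation}\label{e:linear}
\pi\sum_i\bigl(2ar_i^4-r_i^6\bigr)\leq\delta a^2\ell^2
\end{equation}
for all $a,\ell>0$ and all finite packings in a square of side $\ell$. The upper bound in the next lemma follows L. Fejes T\'oth's cell method \cite{FT}.

\begin{lemma}\label{l:delta}
We have $0.9089<\delta<0.9182$.
\end{lemma}

\begin{proof}
Take the hexagonal packing of unit discs and insert a disc of radius $r=2/\sqrt3-1$ in each hole. Large squares then give
\[
\delta\geq\frac\pi{\sqrt{12}}\,\frac{(1+2r^4)^2}{1+2r^6}>0.9089 .
\]

For the upper bound let $a=1$ and $\omega=(15/16)^2$. A disc with $r^2=s$ contributes $\pi s\bigl(1-(1-s)^2\bigr)$ to \eqref{e:linear}. So the left side is at most $(1-\omega)\ell^2+\pi\sum s_i\bigl(\omega-(1-s_i)^2\bigr)$, the sum being over the discs with $s_i\geq1/16$. The power diagram of these discs divides the square into convex polygons, each containing its disc, with at most six sides on average. A $k$-gon containing a disc with $r^2=s$ has area at least $a_ks$, where $a_k=k\tan(\pi/k)$. Hence $\delta\leq1-\omega+\omega\pi/a_6<0.9182$ follows once we show
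\[
s(1-s)^2+b_ks+\frac{k-6}{40}\geq0\quad\text{for }s\geq\frac1{16},\qquad b_k=\omega\Bigl(\frac{a_k}{a_6}-1\Bigr).
\]
We have $b_3>0.43$, $b_4>0.13$, $b_5>0.042$ and $b_6=0$. This settles $k\leq6$ for $s\geq0.6$, and also for $s\leq0.6$, where $s(1-s)^2>0.054$. For $k\geq7$, convexity of $(a_k)$ gives $|b_k|\leq\min\{0.0237(k-6),0.082\}$. So the left side is at least $s(1-s)^2-|b_k|(s-1.05)$. This is non-negative since $(s-1)^2\geq0.2(s-1.05)$.
\end{proof}

\begin{lemma}\label{l:caps}
Consider finite families of non-overlapping caps on $\s^2$ with angular radii $r_i$.
\begin{enumerate}
\item[i)] If all $r_i\leq2\sqrt a$, then $\sum_i(2ar_i^4-r_i^6)\leq\bigl(4\delta+o(1)\bigr)a^2$ as $a\to0$.
\item[ii)] Let $0<\delta'<\delta$. For every small $\sigma>0$ there is a family with $\sum_ir_i^4=\sigma$, $\sum_ir_i^6\leq\sigma^2/(4\delta')$ and $\max_ir_i^2=O(\sigma)$.
\end{enumerate}
\end{lemma}

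\begin{proof}
Fix $\eta>0$. Up to a set of area $\eta$, the sphere is a finite disjoint union of $(1+\eta)$-bi-Lipschitz images of squares.

In i) each term is at most $a^2r_i^2$. So the caps which do not lie in one of these images contribute at most $(O(\eta)+o(1))a^2$. Each remaining cap contains the image of a disc of radius $r_i/(1+\eta)$. Passing to these discs changes the sum by $O(\eta)a^2$, and \eqref{e:linear} applies.

For ii), fix a packing that is almost optimal in \eqref{e:delta}. Fill the squares with small congruent copies of it, and transfer the discs to the sphere, dividing the radii by $1+\eta$. A final reduction of all radii by a common factor close to $1$ gives the exact value $\sigma$.
\end{proof}

\subsection{Bodies close to the ball: proof of Theorem \ref{t:ends}(a)}

The upper bound comes from balls with caps removed, the type of example going back to Hadwiger and Bieri. For the lower bound we show that a small value of $\beta$ forces this shape approximately. This is reminiscent of the rigidity of zero-energy states in \cite{JOP}, although the argument here is different.

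\begin{proof}[Proof of Theorem \ref{t:ends}(a)]
The numerical bounds follow from Lemma \ref{l:delta}.

{\em Upper bound.} Cut off from $B^3$ the caps of Lemma \ref{l:caps} ii). Let $t_i=1-\cos r_i$ and $\tau_k=\sum_it_i^k$. The $i$-th cut lowers $V$, $S$ and $M$ by
\[
\pi\bigl(t_i^2-\tfrac13t_i^3\bigr),\quad \pi t_i^2\quad\text{and}\quad \pi(2t_i-r_i\sin r_i)=\pi\bigl(\tfrac13t_i^2+\tfrac1{15}t_i^3\bigr)+O(t_i^4),
\]
respectively. Hence $v_3=1-\frac34\tau_2+\frac14\tau_3$, $v_2=1-\frac14\tau_2$ and $v_1=1-\frac1{12}\tau_2-\frac1{60}\tau_3+O(\sigma^3)$. It follows that
\[
Q=\frac{\tau_2}{12}+O(\sigma^2)=\frac\sigma{48}+O(\sigma^2),\qquad
\Theta=\frac{\tau_3}{10}-\frac{\tau_2^2}{48}+O(\sigma^3).
\]
Since $\tau_3\leq\sigma^2/(32\delta')$, we get $\Theta\leq\bigl(36/(5\delta')-3+o(1)\bigr)Q^2$. Any prescribed small value of $Q$ is attained by taking $\sigma$ slightly larger than $48Q$ and shrinking the caps by a factor $1-o(1)$. Now let $\delta'\to\delta$.

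{\em Lower bound.} By approximation, it suffices to consider a sequence of bodies of class $C^\infty_+$ with $v_1=1$, $0<Q\to0$ and $\Theta=O(Q^2)$. All asymptotic notation refers to this sequence.

{\em Step 1: choice of the origin.} With the origin at the Steiner point, Proposition \ref{p:stability} gives
\begin{equation}\label{e:small}
\av{u^2}=O(Q^2),\qquad\beta=O(Q^2),\qquad\av{\rho^2}=2Q+O(Q^2).
\end{equation}
The functions $u$ are uniformly Lipschitz, so $u\to0$ uniformly. The same holds for $\rho$, because $\rho^2\leq(\max h)^2-(\min h)^2$. We have $\av{q\nu}=\av{(u^2+\rho^2)\nu}=O(Q)$. Translating $K$ by $b$ adds $2\av{(\xi\cdot b)\nu}$ to this vector, and this linear map of $b$ tends to $\frac23I$. So after a translation of size $O(Q)$ we have $\av{q\nu}=0$. The estimates \eqref{e:small} and the uniform convergence are preserved.

{\em Step 2: we show that}
\begin{equation}\label{e:variance}
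\Theta\geq\tfrac34\av{\rho^4}-3Q^2-o(Q^2).
\end{equation}
Let $\gamma$ be a geodesic arc of length $\ell=\pi/6$ with unit tangent $e$ and endpoints $\nu,\nu'$. Then $\int_\gamma A[e]=\int_\gamma(h''+h)=\ell+o(1)$. Since $\partial_eq=2A(\nabla h,e)$, the Cauchy-Schwarz inequality gives
\[
\bigl(q(\nu)-q(\nu')\bigr)^2\leq\bigl(4\ell+o(1)\bigr)\int_\gamma A[\nabla h].
\]
We average over all such arcs. If $q_k$ are the harmonic components of $q$ and $P_k$ the Legendre polynomials, the result is
\[
2\sum_{k}\bigl(1-P_k(\cos\ell)\bigr)\av{q_k^2}\leq\bigl(4\ell^2+o(1)\bigr)\beta .
\]
Here $q_1=0$ and $P_2(\cos\ell)=5/8$. For $k\geq3$, Bernstein's inequality $|P_k(\cos\ell)|\leq\sqrt{2/(\pi k\sin\ell)}$ \cite[Theorem 7.3.3]{Sz} gives $P_k(\cos\ell)<2/3$. Thus $\Var q\leq(\pi^2/6+o(1))\beta\leq2\beta$. Now \eqref{e:Theta} can be written as
\[
\Theta=\tfrac32\beta-\tfrac34\Var q+\tfrac34\Var(\rho^2+u^2)+4\av{u^3}.
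\]
As $\av{|u|^3}$ and $\av{u^4}$ are $o(Q^2)$, we obtain $\av{\rho^4}=O(Q^2)$ and \eqref{e:variance}.

{\em Step 3: a flow on the boundary.} We regard $\nu$, $h$ and $\rho$ as functions of $\xi\in\bd K$; the area element is $\det A\,\dlat\nu$. By \eqref{e:id1}, \eqref{e:id2} and \eqref{e:small}, $\av{\rho^{2j}\det A}=(2j+1)\av{\rho^{2j}}+o(Q^j)$ for $j=1,2$. Let $a=12Q/\delta$ and $G(r)=4ar^2-3r^4$. Then
\[
\frac1{4\pi}\int_{\bd K}G(\rho)=24aQ-15\av{\rho^4}+o(Q^2).
\]
We will prove that
\begin{equation}\label{e:goal}
\frac1{4\pi}\int_{\bd K}G(\rho)\leq\bigl(\delta+o(1)\bigr)a^2 .
\end{equation}
This gives $\av{\rho^4}\geq\bigl(48/(5\delta)-o(1)\bigr)Q^2$, and then \eqref{e:variance} finishes the proof.

Consider the flow $\dot\xi=\nu\times\xi$ on $\bd K$. Its velocity is the tangential gradient of $|\xi|^2/2$ rotated by a right angle, so it preserves area. We have $\dot\nu=A^{-1}\dot\xi$, and hence
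\[
|\dot\nu|^2\leq\tr(A^{-1})\,A^{-1}[\dot\xi]=\frac{\tr A\cdot A[\nabla h]}{(\det A)^2},\qquad
\int_{\bd K}|\dot\nu|\leq4\pi\sqrt{2\beta}=O(Q).
\]
Fix $\eta>0$. Call $\xi$ {\em good} if $\eta\sqrt a\leq\rho(\xi)\leq\sqrt{4a/3}$ and $\int_0^{2\pi}|\dot\nu|\,\dlat t\leq Q^{3/4}$ along the orbit starting at $\xi$. The second condition fails only on a set of area $O(Q^{1/4})$. Moreover, $G\leq4a^2/3$ everywhere and $G<0$ beyond $\sqrt{4a/3}$. So the points which are not good contribute at most $(4\eta^2+o(1))a^2$ to \eqref{e:goal}.

Let $\xi$ be good, with data $\nu,h,\rho$. Comparing its orbit with the uniform rotation about the axis $\R\nu$, we see that up to time $2\pi$ it follows, with error $O(Q^{3/4})$, the whole circle of radius $\rho$ about $h\nu$ orthogonal to $\nu$. The normals along it stay within $Q^{3/4}$ of $\nu$.

{\em Step 4: extracting a packing.} Take a second good point, with data $\nu',h',\rho'$, and suppose that $0<d=|\nu'-\nu|\leq3\sqrt a$. Put $e=(\nu'-\nu)/d$. The maximum of $e\cdot\xi$ on the first circle is $-hd/2+\rho\sqrt{1-d^2/4}$, and its minimum on the second one is $h'd/2-\rho'\sqrt{1-d^2/4}$. Hence the two orbits contain points $\xi_1,\xi_2$ with
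\[
e\cdot(\xi_2-\xi_1)=d-\rho-\rho'+o(\sqrt a),\qquad|\xi_2-\xi_1|=O(\sqrt a).
\]
By convexity, $\bigl(\nu(\xi_2)-\nu(\xi_1)\bigr)\cdot(\xi_2-\xi_1)\geq0$. Therefore $d(\rho+\rho'-d)\leq o(a)$, uniformly in the two points. For $d>3\sqrt a$ this is trivial. So there is $0<\zeta=o(\sqrt a)$ such that any two good points satisfy
\begin{equation}\label{e:dichotomy}
d<\zeta\quad\text{or}\quad d\geq\rho+\rho'-\zeta .
\end{equation}

The good points form a compact set. Choose one with maximal $\rho$, call its data $\nu_1$ and $\rho=r_1$, and remove the set $E_1$ of good points with $|\nu-\nu_1|<\zeta$. Repeating this with the remaining points, we partition the good set into finitely many sets $E_i$. By \eqref{e:dichotomy}, the caps with centers $\nu_i$ and radii $r_i-\zeta$ are disjoint. In particular, there are $O(1/a)$ of them.

If $\xi\in E_i$, then $\rho(\xi)\leq r_i$, and $\xi/|\xi|$ has angular distance $\rho(\xi)+o(\sqrt a)$ from $\nu_i$. The radial projection onto $\s^2$ has Jacobian $1+o(1)$. Thus
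\[
\int_{E_i}G(\rho)\leq2\pi\int_0^{r_i}G(r)\,r\,\dlat r+o(a^3)=\pi\bigl(2ar_i^4-r_i^6\bigr)+o(a^3),
\]
uniformly in $i$. Replacing $r_i$ by $r_i-\zeta$ only affects the error term. We sum over $i$, apply Lemma \ref{l:caps} i) and let $\eta\to0$. This proves \eqref{e:goal}.
\end{proof}

\begin{remark}
For Hadwiger's zones only two caps are removed, and the same computation gives $\Theta$ of order $Q^{3/2}$. The optimal order $Q^2$ is reached above with a number of caps of order $1/Q$.
\end{remark}

\section{Bodies close to a lower-dimensional ball}\label{s:thin}

Let $2\leq p<n$, write $\R^n=\R^p\times\R^{n-p}$, and let $D=B^p\times\{0\}$. Support functions are regarded as $1$-homogeneous functions on $\R^n$. Let $\dlat\alpha$ be the uniform probability measure on $\s^{p-1}$. For $1\leq j\leq p$, let $\mu_j$ be the probability measure on $\R^{n-p}$ with density proportional to $(1+|s|^2)^{-(n+2-j)/2}$, and put
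\[
m_j=m_j(K)=\iint h_K(\alpha,s)\,\dlat\alpha\,\dlat\mu_j(s).
\]

\begin{lemma}\label{l:mixed}
For $K\in\K^n$ and $1\leq j\leq p$,
\[
\V\bigl(K,D[j-1],B^n[n-j]\bigr)=\kappa_nv_j(D)\,m_j,\qquad v_j(K)\leq v_j(D)\,m_j^j .
\]
Moreover, $\int h_K(\alpha,0)\,\dlat\alpha\leq m_1\leq\dots\leq m_p$.
\end{lemma}

\begin{proof}
At a unit normal $\nu=(\nu',\nu'')$ with $\nu'\neq0$, the body $D$ has $p-1$ principal radii equal to $1/|\nu'|$, and the others vanish. Its area measure of order $j-1$ gives no mass to the sphere $\{\nu'=0\}$, whose dimension is less than $n-j$ (see \cite[s.~4.5]{Sch}). So this measure has density proportional to $|\nu'|^{1-j}$. The substitution $\nu=(\alpha,s)/\sqrt{1+|s|^2}$ gives the first formula, the constant being fixed by $K=D$. The second one follows from the Aleksandrov-Fenchel inequality. Finally, the mean of the convex function $h_K(\alpha,\cdot)$ over $\{|s|=r\}$ increases with $r$, and the law of $|s|$ under $\mu_j$ increases stochastically with $j$.
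\end{proof}

\subsection{The tangent at the disc: proof of Theorem \ref{t:ends}(b)}

\begin{proof}[Proof of Theorem \ref{t:ends}(b)]
Let $n=3$, $p=2$ and $x_0=8/\pi^2$. The cylinder of radius $1$ and height $\eps$ has $V=\pi\eps$, $S=2\pi(1+\eps)$ and $M=\pi(\pi+\eps)$. This gives the upper bound.

For the lower bound take bodies $K_i$ with $x_i\downarrow x_0$, $y_i=f(x_i)$ and $M=\pi^2$, that is, $m_1=1$. Since $y_i\to0$, every limit of translates of the $K_i$ is planar, and hence a unit disc by the isoperimetric inequality. Let $\eps_i>0$ be the minimal width of $K_i$. After rigid motions and passing to a subsequence, $K_i\subset\R^2\times[0,\eps_i]$ and $K_i\to D$. We may also assume that the bodies $K_i'$, obtained by dividing the last coordinate by $\eps_i$, converge to some $K'$. It has height $1$ and projects onto $D$, so $V(K_i)/\eps_i\to V(K')>0$.

Let $\psi(s)=\sqrt{1+s^2}-\frac2\pi(1+s\arctan s)$. Then
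\[
\psi''(s)=(1+s^2)^{-3/2}-\tfrac4\pi(1+s^2)^{-2}
\]
is the density of $2(\mu_2-\mu_1)$. At infinity $\psi=O(1/|s|)$ and $\psi'=O(1/s^2)$. On $(0,\infty)$ the function $\psi''$ changes sign once, from negative to positive. So $\psi$ decreases there from $1-2/\pi$ to $0$. Integrating by parts twice,
\[
2(m_2-1)=\eps_i\iint\psi(s/\eps_i)\,\dlat\omega_{i,\alpha}(s)\,\dlat\alpha,
\]
where $\omega_{i,\alpha}=\partial_s^2h_{K_i'}(\alpha,\cdot)$ is a probability measure on $\R$. These measures converge vaguely to $\partial_s^2h_{K'}(\alpha,\cdot)$. The atom of the limit at $0$ is $F(\alpha)$, where $F$ is the function on $D$ giving the lengths of the vertical chords of $K'$. As $F$ is concave, its means over concentric circles decrease with the radius, so $\int F(\alpha)\,\dlat\alpha\leq V(K')/\pi$. Fatou's lemma and Lemma \ref{l:mixed} now give
\[
\frac{x_i}{x_0}-1\leq m_2^2-1\leq\Bigl(1-\frac2\pi+o(1)\Bigr)\frac{V(K_i)}\pi .
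\]
Since $y_i=48V(K_i)/\pi^4$, this is the required bound.
\end{proof}

\subsection{Tangential bodies: proof of Theorem \ref{t:nofull}}

From now on $p\in\{2,3\}$ and $n=p+2$. We use the following classical result, stated in terms of the polar body $K^\circ$ (see \cite[Theorems 7.6.17 and 7.6.19, and s.~2.2]{Sch}).

\begin{theorem}[Favard, Bol]\label{t:Bol}
Let $K\in\K^n$ have interior points and let $\eps>0$. Then
\begin{equation}\label{e:tangential}
v_n(K)=\eps\,v_{n-1}(K)=\eps^2v_{n-2}(K)
\end{equation}
if and only if a translate of $K$ is an $(n-2)$-tangential body of $\eps B^n$. This means that, after the translation, $\eps B^n\subseteq K$ and every point of $\bd K^\circ$ of norm less than $1/\eps$ lies in the relative interior of a face of $K^\circ$ of dimension at least $2$.
\end{theorem}

Let $\chi_p(\eps)$ be the supremum of $v_p(K)/v_p(D)-1$ over all $K\in\K^n$ satisfying \eqref{e:tangential} and
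\begin{equation}\label{e:slice}
v_1(K)=v_1(D),\qquad v_j(K)\geq v_j(D)\quad\text{for }2\leq j\leq p .
\end{equation}
The letters $c,C$ denote positive absolute constants, which may change from line to line.

\begin{proposition}\label{p:chi}
For all sufficiently small $\eps>0$,
\[
c\,\eps^{3/2}\leq\chi_2(\eps)\leq C\eps^{3/2},\qquad c\,\eps^2\log\frac1\eps\leq\chi_3(\eps)\leq C\eps^2\log^2\frac1\eps .
\]
\end{proposition}

\begin{proof}
{\em Lower bounds.} For every convex body $L\subset\R^p\times\{0\}$, the body
\begin{equation}\label{e:example}
K=\conv(\eps B^n\cup L)
\end{equation}
satisfies \eqref{e:tangential}, because inside the open ball of radius $1/\eps$ its polar is a cylinder parallel to $\{0\}\times\R^2$. Take $L=D+o$ with $o\in\R^p$, $|o|=1-4\eps$, and let $g(\alpha)=1+o\cdot\alpha\geq4\eps$. Then $h_K(\alpha,s)=\max\{g(\alpha),\eps\sqrt{1+|s|^2}\}$. Since $\mu_j\bigl(\sqrt{1+|s|^2}>r\bigr)=r^{j-n}$ for $r\geq1$,
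\[
m_j-1=\eps\int\int_{g(\alpha)/\eps}^\infty r^{j-n}\,\dlat r\,\dlat\alpha .
\]
In particular, $m_1-1\leq(m_j-1)/4$ for $2\leq j\leq p$. Monotonicity of mixed volumes gives $v_j(K)\geq m_jv_j(D)$, so for small $\eps$
\[
\frac{v_j(K/m_1)}{v_j(D)}\geq\frac{m_j}{m_1^j}\geq1+\frac{m_j-1}5,\qquad 2\leq j\leq p.
\]
Thus $K/m_1$ satisfies \eqref{e:slice}, and \eqref{e:tangential} with parameter $\eps/m_1$. This parameter is continuous in $\eps$ and asymptotic to it. Finally, $m_p-1=\eps^2\int\dlat\alpha/g(\alpha)$ has order $\eps^{3/2}$ for $p=2$ and $\eps^2\log(1/\eps)$ for $p=3$.

{\em Upper bounds.} Let $K$ satisfy \eqref{e:tangential} and \eqref{e:slice}, and translate it as in Theorem \ref{t:Bol}. By John's theorem, $v_j(K)$ is comparable to the product of the $j$ largest semiaxes of the John ellipsoid of $K$. So after a rotation $K\subseteq CB^p\times C\eps B^2$. Write $h=h_K$, $g=h(\cdot,0)$ and
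\[
E(\alpha,s)=h(\alpha,s)+h(\alpha,-s)-2g(\alpha),\qquad\Gamma=\frac12\iint E\,\dlat\alpha\,\dlat\mu_p .
\]
Then $|h(\xi,s)-g(\xi)|\leq C\eps|s|$. Hence $0\leq E\leq C\eps|s|$ and $\Gamma\leq C\eps$. Since $m_1=1$, Lemma \ref{l:mixed} gives $m_j\leq1+\Gamma$ and $v_p(K)/v_p(D)\leq(1+\Gamma)^p$. It therefore suffices to bound $\Gamma$.

{\em Step 1: $g$ is close to the support function of a unit ball.} Let $o=(o',o'')$ be the Steiner point of $K$. The function $w(\nu)=h(\nu)-h_D(\nu)-o\cdot\nu$ has no harmonics of degree $0$ or $1$ on $\s^{n-1}$. With $\av\cdot$ now the mean over $\s^{n-1}$,
\[
\av{\tfrac1{n-1}|\nabla w|^2-w^2}=(2m_2-1)v_2(D)-v_2(K)\leq C\Gamma .
\]
Hence $\|w\|^2_{H^1}\leq C\Gamma$. By Fubini's theorem the same bound holds for $w(\cdot,s_0)$ on $\s^{p-1}$, for some $|s_0|\leq1$. The convex function $\tilde g(\xi)=g(\xi)-o'\cdot\xi$ equals $1+w(\cdot,s_0)+O(\eps)$ on $\s^{p-1}$. It is $C$-Lipschitz, so for small $\eps$
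\begin{equation}\label{e:width}
\tilde g(\xi)\geq|\xi|/2,\qquad g(\xi)+g(-\xi)\geq|\xi| .
\end{equation}

Let $t_0=C_0\eps+\Gamma^{2/(p+1)}$, where $C_0\geq1$ is an absolute constant fixed in Step 3. We claim that
\begin{equation}\label{e:flat}
\bigl|\tilde g(\xi)-\tilde g(\alpha)\,\alpha\cdot\xi\bigr|\leq CR^2\quad\text{if }|\alpha|=1,\ |\xi-\alpha|\leq R,\ R^2\geq t_0 .
\end{equation}
This is trivial for $R\geq1/4$. Otherwise we apply the Poincar\'e inequality on the cap of radius $4R$ about $\alpha$. It shows that the mean deviation of $\tilde g$ from some constant $b$ on this cap is at most $CR^{(3-p)/2}\sqrt\Gamma+C\eps\leq CR^2$. By homogeneity, the convex function $\tilde g(\xi)-b\,\alpha\cdot\xi$ has mean modulus at most $CR^2$ on $\alpha+2RB^p$. By convexity it is bounded by $CR^2$ on $\alpha+RB^p$, which gives \eqref{e:flat}.

{\em Step 2: the sets $\Omega_t=\{\alpha\in\s^{p-1}:g(\alpha)\leq t\}$.} Let $t_0\leq t\leq C$, and let $\alpha_\pm\in\Omega_t$ have angular distance $2r$ and midpoint $\alpha_0$. Applying \eqref{e:flat} in steps of length $\sqrt t$, we get $|\tilde g(\alpha_\pm)-\tilde g(\alpha_0)|\leq C(r\sqrt t+t)$. Since $\alpha_++\alpha_-=2\cos r\,\alpha_0$ and $g\geq0$,
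\[
2t\geq\tilde g(\alpha_+)+\tilde g(\alpha_-)-2\cos r\,\tilde g(\alpha_0)\geq1-\cos r-C(r\sqrt t+t).
\]
Therefore
\begin{equation}\label{e:diam}
\operatorname{diam}\Omega_t\leq C\sqrt t .
\end{equation}

Put $J_d(\xi)=\max_{|v|\leq d}\bigl(g(\xi+v)+g(\xi-v)-2g(\xi)\bigr)$. Next we show that
\begin{equation}\label{e:second}
\int_{\Omega_t}J_d(\alpha)\,\dlat\alpha\leq Cd^2t^{(p-1)/2}\qquad\text{whenever }d\leq C\sqrt t .
\end{equation}
The function being maximized is convex and non-negative in $v$. So $J_{2d}\leq C(g*k-g)$, where $k$ is the uniform probability density on $4dB^p$. Let $\theta\geq0$ be a smooth function on $\R^p$ which equals $1$ within distance $\sqrt t$ of $\Omega_t$, is supported in a ball of radius $C\sqrt t$, and has second derivatives bounded by $C/t$. By \eqref{e:flat}, there is a linear function $l$ with $|g-l|\leq Ct$ within distance $4d$ of this ball. Thus
\[
\int\theta\,(g*k-g)=\int(g-l)(\theta*k-\theta)\leq Cd^2t^{p/2}.
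\]
By homogeneity, $J_d(\alpha)\leq J_{2d}(\lambda\alpha)$ for $1\leq\lambda\leq2$. Integrating over $1\leq\lambda\leq1+c\sqrt t$ gives \eqref{e:second}.

{\em Step 3: long segments in the polar body.} Let $z$ be an extreme point of the section $K^\circ\cap\R^p=\{g\leq1\}$ with $|z|\leq c_0/\eps$, where $c_0$ is a small constant. Let $F$ be the face of $K^\circ$ containing $z$ in its relative interior. Since $z$ is extreme, $\aff F$ meets $\R^p$ only at $z$, so $\dim F\leq2$. By Theorem \ref{t:Bol}, $\dim F=2$ and the relative boundary of $F$ lies on the sphere of radius $1/\eps$. Hence $F$ contains a disc of radius $1/(2\eps)$ about $z$.

If $z\pm(v,s)$ are opposite boundary points of this disc, then $g(z\pm v)\leq1+C\eps|s|\leq C$. By \eqref{e:width},
\begin{equation}\label{e:v}
|v|\leq g(z+v)+g(z-v)+2g(-z)\leq C(1+|z|),
\end{equation}
which is at most $1/(4\eps)$ if $c_0$ and $\eps$ are small. So $|s|\geq1/(4\eps)$. Consequently, for every $s\in\R^2$ with $|s|\leq1/(4\eps)$ there is $v$ with $z\pm(v,s)\in K^\circ$.

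Now let $g(\alpha)\geq t_0$, and write $\alpha/g(\alpha)=\sum_i\lambda_iz_i$ as a convex combination of extreme points of $\{g\leq1\}$. By \eqref{e:width}, $|z_i|\leq2(1-o'\cdot z_i)$. Hence $\sum_i\lambda_i|z_i|\leq2+C/g(\alpha)\leq c_0/(2\eps)$, provided $C_0$ is large enough. So the $z_i$ of norm at most $c_0/\eps$ have total weight at least $1/2$. We move these points as above and multiply by $g(\alpha)$. For every $s$ with $|s|\leq g(\alpha)/(8\eps)$ this gives a vector $v$ with
\begin{equation}\label{e:segment}
h(\alpha+v,s)\leq g(\alpha),\qquad h(\alpha-v,-s)\leq g(\alpha).
\end{equation}
Then $g(\alpha\pm v)\leq Cg(\alpha)$, and $|v|\leq C$ as in \eqref{e:v}. Scaling $(v,s)$ down, we find a constant $c_1>0$ such that for every $s$ with $|s|=c_1g(\alpha)/\eps$, \eqref{e:segment} holds with some $|v|\leq1/2$. The directions of $\alpha\pm v$ then lie in $\Omega_{Cg(\alpha)}$. By \eqref{e:diam}, the component $v^\perp$ of $v$ orthogonal to $\alpha$ has norm at most $C\sqrt{g(\alpha)}$.

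{\em Step 4: the bound for $\Gamma$.} For these $s,v$ and $0\leq\lambda\leq1/2$, put $\lambda'=\lambda/(1-\lambda)$. We have
\[
(\alpha,\pm\lambda s)=\lambda(\alpha\pm v,\pm s)+(1-\lambda)(\alpha\mp\lambda'v,0).
\]
Convexity and \eqref{e:segment} give
\[
E(\alpha,\lambda s)\leq g(\alpha+\lambda'v)+g(\alpha-\lambda'v)-2g(\alpha)\leq3J_{4\lambda|v^\perp|}(\alpha).
\]
For the last inequality, subtract from $g$ a linear function supporting it at $\alpha$, and use homogeneity to divide $\alpha\pm\lambda'v$ by $1\pm\lambda'v\cdot\alpha\in[1/2,3/2]$. We have shown that
\[
E(\alpha,s)\leq3J_d(\alpha),\quad d=\frac{C\eps|s|}{\sqrt{g(\alpha)}},\qquad\text{if }g(\alpha)\geq t_0\text{ and }|s|\leq\frac{c_1g(\alpha)}{2\eps}.
\]
Elsewhere we use $E\leq C\eps|s|$. The density of $\mu_p$ is $\pi^{-1}(1+|s|^2)^{-2}$. So by \eqref{e:diam} and \eqref{e:second}, for $t\geq t_0$ the set $\Omega_{2t}\setminus\Omega_t$ contributes to $\Gamma$ at most
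\[
Ct^{\frac{p-1}2}\Bigl(\int_{|s|\leq ct/\eps}\frac{\eps^2|s|^2}t\,\dlat\mu_p+\int_{|s|>ct/\eps}\eps|s|\,\dlat\mu_p\Bigr)\leq C\eps^2t^{\frac{p-3}2}\log\frac{2t}\eps .
\]
The set $\Omega_{t_0}$ contributes at most $C\eps\,t_0^{(p-1)/2}$. Summing over $t=2^kt_0\leq C$, we obtain
\[
\Gamma\leq C\eps\Gamma^{1/3}+C\eps^{3/2}\quad(p=2),\qquad\Gamma\leq C\eps\Gamma^{1/2}+C\eps^2\log^2\frac1\eps\quad(p=3).
\]
These inequalities imply the upper bounds.
\end{proof}

We can now prove the remaining theorem. The parity argument in part (a) is an elementary instance of Br\"ocker's fan criterion (see \cite{ABR}).

\begin{proof}[Proof of Theorem \ref{t:nofull}]
For $k<n$, the equations $v_{k+1}=\dots=v_n=0$ characterize the bodies of dimension at most $k$. So this section of $\mathcal W_n$ is $\mathcal W_k$, up to a scaling of the coordinates. It therefore suffices to prove (a) for $n=4$ and (b) for $n=5$.

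First we prove (b). If $\mathcal W_5$ were semialgebraic, then $\chi_3$ would be a semialgebraic function, by the Tarski-Seidenberg theorem. A positive semialgebraic function is asymptotic to $b\eps^\gamma$ as $\eps\downarrow0$, for some $b>0$ and some rational $\gamma$ (see \cite{BCR}). This contradicts Proposition \ref{p:chi}.

Next we prove (a). Let $p=2$ and
\[
\Phi(\eps,\chi)=\bigl(v_1(D),\,w,\,\eps w,\,\eps^2w\bigr),\qquad w=(1+\chi)v_2(D).
\]
For small $\eps>0$, Proposition \ref{p:chi} shows that $\Phi(\eps,\chi)\notin\mathcal W_4$ if $\chi>C\eps^{3/2}$.

On the other hand, $\Phi(\eps,\chi)\in\mathcal W_4$ for $-1/2\leq\chi\leq c\,\eps^{3/2}$. Indeed, a value $\chi\geq c\,\eps^{3/2}$ is attained by a body \eqref{e:example} with $0\in L$. Deform $L$ by Minkowski interpolation into a segment containing the origin, always dilating $L$ by the unique factor which keeps $v_1(K)=v_1(D)$. This deformation is continuous, and at its end $v_2(K)=O(\eps)$.

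Suppose that $\mathcal W_4=\{F_1\geq0,\dots,F_m\geq0\}$ with real analytic $F_i$. We disregard those $i$ for which $F_i\circ\Phi$ vanishes identically. For the others, Taylor expansion at the origin gives
\[
F_i\bigl(\Phi(t^2,bt^3)\bigr)=t^{k_i}P_i(b)+O(t^{k_i+1})\qquad(t\to0),
\]
where $P_i$ is a non-zero polynomial with $P_i(-b)=(-1)^{k_i}P_i(b)$. By the previous paragraph, $P_i\geq0$ on $(-\infty,c)$. A non-zero odd polynomial changes sign at $0$, so $P_i$ is even, and hence $P_i\geq0$ on $\R$. Choose $b>C$ which is not a root of any $P_i$. Then $\Phi(t^2,bt^3)$ satisfies all the inequalities for small $t>0$, although it does not belong to $\mathcal W_4$. This contradiction completes the proof.
\end{proof}

\end{document}
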